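\documentclass[12pt]{amsart}
\usepackage[colorlinks=true]{hyperref}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\W}{\operatorname{W}}
\newcommand{\both}{\nwarrow\!\!\!\!\!\;\!\!\nearrow}

\title[Arrowed Gelfand-Tsetlin patterns]{A short proof of the $(-1)$-enumerations of arrowed Gelfand-Tsetlin patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fischer and Schreier-Aigner found product formulas for two $(-1)$-enumerations of arrowed Gelfand-Tsetlin patterns with bounded entries. Their proofs rest on LU-decompositions and on triple sums that are evaluated by computer algebra. We give a short proof of both formulas that involves no hypergeometric summation and no computer. Each enumeration is a determinant of odd Taylor coefficients, and all its linear factors can be read off from the fact that certain products of hyperbolic functions are even. We also include a short derivation of the underlying Littlewood-type identity, so that the proof starts from the definition of the patterns.
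\end{abstract}

\maketitle

\section{Introduction}

Arrowed Gelfand-Tsetlin patterns generalize monotone triangles, and thus alternating sign matrices \cite{bounded,nASMDPP}. Recall that a \emph{Gelfand-Tsetlin pattern} with $n$ rows is an array of integers $(a_{i,j})_{1\le j\le i\le n}$ with $a_{i+1,j}\le a_{i,j}\le a_{i+1,j+1}$. Decorate each entry with one of $\emptyset,\nwarrow,\nearrow,\both$. Put $\alpha_{i,j}=1$ if $a_{i,j}$ carries $\nearrow$ or $\both$, put $\beta_{i,j}=1$ if it carries $\nwarrow$ or $\both$, and let these numbers be $0$ otherwise. The decorated array is an \emph{arrowed Gelfand-Tsetlin pattern} if, for each entry $a_{i,j}$ with $i<n$, either both or neither of the statements
\begin{equation}\label{rule}
\text{``$a_{i,j}=a_{i+1,j}$ and $\alpha_{i+1,j}=1$''},\qquad
\text{``$a_{i,j}=a_{i+1,j+1}$ and $\beta_{i+1,j+1}=1$''}
\end{equation}
are true. If both are true, the three entries form a \emph{special little triangle}. The \emph{sign} of a pattern $G$ is $\sgn(G)=(-1)^{\#\text{ special little triangles}}$, and its \emph{weight} is
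$$
\W(G)=\sgn(G)\,w^{\#\both}\prod_{i=1}^n X_i^{\sum_{j=1}^{i}(a_{i,j}+\alpha_{i,j}-\beta_{i,j})-\sum_{j=1}^{i-1}a_{i-1,j}}.
$$
This is the weight from \cite{FSA} at $t=u=v=1$. For instance, the pattern
$$
\begin{array}{ccccc}
 & & 2 & & \\
 & 2^\nearrow & & {}^\nwarrow 2 & \\
0^\nearrow & & 2 & & {}^\nwarrow 3^\nearrow
\end{array}
$$
has one special little triangle, at the top, and its weight is $-wX_1^2X_2^2X_3^2$.

For integers $n\ge1$ and $m\ge0$, let $Z_n(m;w)$ be the sum of $\sgn(G)\,w^{\#\both}$ over all arrowed Gelfand-Tsetlin patterns $G$ with bottom row $0\le k_1<\dots<k_n\le m$. We write $(a)_i=a(a+1)\cdots(a+i-1)$. The following two theorems are the main results of Fischer and Schreier-Aigner \cite{FSA}.

\begin{theorem}\label{one}
We have
$$
Z_n(m;-1)=2^n\prod_{i=1}^n\frac{(m-n+3i+1)_{i-1}\,(m-n+i+1)_i}{\left(\frac{m-n+i+2}{2}\right)_{i-1}(i)_i}.
$$
\end{theorem}

The right-hand side is a polynomial in $m$ after cancellation, and it is to be read as such if a denominator vanishes. For $m=n-1$, it is $2^n$ times the $n$-th of the numbers $1,4,60,3328,\ldots$ from Di Francesco's work on the twenty-vertex model and Aztec triangles \cite{twenty}. Yoshida \cite{Yoshida} has explained this coincidence, and has used Theorem~\ref{one} to count twenty-vertex configurations with a free boundary.

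The second theorem treats the patterns without double arrows.

\begin{theorem}\label{two}
We have
$$
Z_n(m;0)=3^{\binom{n+1}{2}}\prod_{i=1}^n\frac{(2n+m+2-3i)_i}{(i)_i}.
$$
\end{theorem}

In \cite{FSA}, a Littlewood-type identity of Fischer \cite{bounded} turns both problems into determinants. Their LU-decompositions are guessed and then verified by creative telescoping, with certificates of more than a thousand monomials. The same products occur among the determinant evaluations of Koutschan, Krattenthaler and Schlosser \cite{KKS}, whose methods are also computer-assisted. The work closest to ours is that of Corteel, Huang and Krattenthaler \cite{CHK}. They count domino tilings of generalized Aztec triangles by identifying the factors of a determinant of Delannoy numbers, and their product for $k=n$ and $\ell=m+n+1$ is $2^{-n}$ times the product in \eqref{linear} below. For Di Francesco's original tiling problem, which corresponds to the single value $m=n-1$, there is a short combinatorial proof by Byun and Ciucu \cite{BC}.

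We start from Fischer's identity as well, and we use the standard method of identification of factors \cite[Section~2.4]{ADC}. The laborious part of this method is usually to find the kernel vectors and to verify them by means of binomial sums. Our contribution is a form of the determinant for which there is nothing to sum. The entries are the odd Taylor coefficients of $n$ functions, so every even function in their span is a relation among the columns. The even functions we need all come from the polynomials $y^p(1+y)^q$. This proves Theorem~\ref{two} and gives roughly half of the factors in Theorem~\ref{one}. The other factors come from the same polynomials and the fact that a derivative has no residue.

\subsection*{Outline of the paper}
In Section~\ref{prel}, we set up the determinant and compute its leading coefficient. Theorems~\ref{one} and~\ref{two} are proved in Sections~\ref{sec:one} and~\ref{sec:two}. The only result we take from the literature is Proposition~\ref{gf}, which is also the starting point of \cite{FSA}. To make the paper self-contained, we prove it in Section~\ref{sec:gf}.

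\section{Preliminaries for the proof}\label{prel}

Throughout, we set
$$
A(X)=X(1+X),\qquad B(X)=1+wX,\qquad P_j=A^{n-j}B^{j-1},\qquad \mu=m+2n-1,
$$
and
$$
\delta(X_1,\dots,X_n)=\prod_{i=1}^n(1-X_i)\prod_{1\le i<j\le n}(X_i-X_j)(1-X_iX_j).
$$
The following formula combines \cite[Theorem~3.2]{nASMDPP} and \cite[Corollary~1.2]{bounded}. We have reversed the order of the columns.

\begin{prop}\label{gf}
The sum of $\W(G)$ over all arrowed Gelfand-Tsetlin patterns $G$ with bottom row $0\le k_1<\dots<k_n\le m$ is
$$
\prod_{i=1}^n(X_i^{-1}+1+w+X_i)\cdot
\frac{\det_{1\le i,j\le n}\left(P_j(X_i)-X_i^{\mu}P_j(X_i^{-1})\right)}{\delta(X_1,\dots,X_n)}.
$$
\end{prop}

\subsection{A determinant of odd Taylor coefficients}
Define
$$
f_j(z)=e^{\mu z}P_j(e^{-2z}),\qquad M(m)=\left([z^{2i-1}]f_j(z)\right)_{1\le i,j\le n}.
$$
The entries of $M(m)$ are polynomials in $m$, so $M(m)$ makes sense for every complex $m$.

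Substitute $X_i=e^{-2z_i}$ in Proposition~\ref{gf}. The $(i,j)$-entry of the determinant becomes
$$
e^{-\mu z_i}\bigl(f_j(z_i)-f_j(-z_i)\bigr)=2z_ie^{-\mu z_i}\sum_{h\ge1}\bigl([z^{2h-1}]f_j\bigr)\,z_i^{2(h-1)},
$$
and $\delta$ becomes $2^{n^2}\prod_iz_i\prod_{i<j}(z_j^2-z_i^2)$ times a power series with constant term $1$. For any power series $g_1,\dots,g_n$, the quotient $\det(g_j(s_i))/\prod_{i<j}(s_j-s_i)$ is a power series with constant term $\det([s^{i-1}]g_j)$. We use this with $s_i=z_i^2$ and let all $z_i$ tend to $0$. The result is
\begin{equation}\label{det}
Z_n(m;w)=(3+w)^n\,4^{-\binom n2}\det M(m).
\end{equation}

\subsection{Identification of factors}
The next lemma reduces both theorems to finding enough kernel vectors.

\begin{lemma}\label{factors}
Fix $w$ and put $N=\binom{n+1}{2}$. Let $m_1,\dots,m_N$ be a list of numbers such that $\dim\ker M(m_0)\ge d$ whenever a number $m_0$ occurs $d$ times in the list. Then
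$$
Z_n(m;w)=\frac{(3+w)^N}{\prod_{i=1}^n(i)_i}\,\prod_{\nu=1}^N(m-m_\nu).
$$
\end{lemma}

\begin{proof}
Multiply $M(m)$ on the right by a constant invertible matrix whose first $d$ columns lie in $\ker M(m_0)$. The first $d$ columns of the product are divisible by $m-m_0$. Hence $\prod_\nu(m-m_\nu)$ divides $\det M(m)$, and it remains to find the degree and the leading coefficient.

Let $C=B-\frac{1+w}{2}A$. Replacing $P_j$ by $A^{n-j}C^{j-1}$ for all $j$ is a unitriangular column operation. At $X=e^{-2z}$, we have $A=2+O(z)$ and $C=(3+w)z+O(z^2)$. Therefore the new $(i,j)$-entry is
$$
2^{n-j}(3+w)^{j-1}\frac{m^{2i-j}}{(2i-j)!}+\text{terms of lower degree in $m$},
$$
and it is $0$ if $2i<j$, in which case we read $1/(2i-j)!$ as $0$. So $\det M(m)$ has degree at most $\sum_i(2i-i)=N$. Since $(2i-1)!/(2i-j)!$ is a monic polynomial of degree $j-1$ in $2i$, the Vandermonde determinant gives
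$$
\det_{1\le i,j\le n}\left(\frac1{(2i-j)!}\right)=\frac{\prod_{i<j}(2j-2i)}{\prod_i(2i-1)!}=\frac{2^{\binom n2}}{\prod_i(i)_i}.
$$
The coefficient of $m^N$ in $\det M(m)$ is thus $4^{\binom n2}(3+w)^{\binom n2}/\prod_i(i)_i$. Now use \eqref{det}.
\end{proof}

\subsection{Even functions give kernel vectors}
From here until the end of Section~\ref{sec:two}, $A$ and $B$ are evaluated at $X=e^{-2z}$, so that
$$
A=2e^{-3z}\cosh z,\qquad A+B=e^{-2z}(1+w+2\cosh2z).
$$
With $y=A/B$, we have $f_j=e^{\mu z}B^{n-1}y^{n-j}$. For integers $p,q\ge0$ with $p+q\le n-1$, define the vector $c^{p,q}$ by $y^p(1+y)^q=\sum_{j=1}^nc^{p,q}_jy^{n-j}$. Then
$$
F_{p,q}:=e^{\mu z}A^p(A+B)^qB^{n-1-p-q}=\sum_{j=1}^nc^{p,q}_jf_j.
$$

\begin{lemma}\label{even}
If $F_{p,q}$ is an even function of $z$, then $c^{p,q}\in\ker M(m)$. Vectors $c^{p,q}$ with distinct values of $p$ are linearly independent.
\end{lemma}

\begin{proof}
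The $i$-th entry of $M(m)\,c^{p,q}$ is $[z^{2i-1}]F_{p,q}$. The second claim holds because the polynomial $y^p(1+y)^q$ vanishes to order exactly $p$ at $y=0$.
\end{proof}

\section{Proof of Theorem~\ref{one}}\label{sec:one}

\subsection{The linear factors}
In this section $w=-1$, and thus $B=2e^{-z}\sinh z$.

\begin{lemma}\label{kernel}
The dimension of $\ker M(m)$ is at least each of the following two numbers.
\begin{enumerate}
\item The number of triples $(p,q,s)$ of non-negative integers with $p+q+2s=n-1$ and $m=2p+q-n$.
\item The number of triples $(p,q,s)$ of non-negative integers with $p+q+2s=n-2$ and $m=-2p-q-n-3$.
\end{enumerate}
\end{lemma}

The values of $m$ in (1) are at least $-n$, while those in (2) are at most $-n-3$, so the two families are disjoint. For fixed $s$, there are $n-2s$ pairs $(p,q)$ in the first family, with linear factors $m+1+2s-p$. There are $n-1-2s$ pairs in the second, with linear factors $m+2n+1-2s+p$. This makes $n+(n-1)+\dots+1=\binom{n+1}{2}$ factors in total, and Lemma~\ref{factors} gives
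\begin{equation}\label{linear}
Z_n(m;-1)=\frac{2^{\binom{n+1}{2}}}{\prod_{i=1}^n(i)_i}\prod_{0\le2s\le n-1}(m-n+4s+2)_{n-2s}\prod_{0\le2s\le n-2}(m+2n+1-2s)_{n-1-2s}.
\end{equation}
We prove the two parts of the lemma in Sections~\ref{columns} and~\ref{rows}. In Section~\ref{rearrange}, we bring \eqref{linear} into the form stated in Theorem~\ref{one}.

\subsection{Relations among the columns}\label{columns}
If $p+q+2s=n-1$, then
$$
F_{p,q}=2^{n-1}e^{(m+n-2p-q)z}(\cosh z)^p(\cosh2z)^q(\sinh z)^{2s},
$$
which is even for $m=2p+q-n$. Distinct triples with the same value of $2p+q$ have distinct $p$. Hence Lemma~\ref{even} proves (1).

\subsection{Relations among the rows}\label{rows}
From $y=e^{-2z}\coth z$, we get
$$
1+y=\frac{e^{-z}\cosh2z}{\sinh z},\qquad
1-y=\frac{e^{-z}(\sinh2z-1)}{\sinh z},\qquad
y'=\frac{dy}{dz}=-\frac{e^{-2z}(\sinh2z+1)}{\sinh^2z}.
$$
For $p+q+2s=n-2$, consider
\begin{align*}
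\rho(z)&=e^{-\mu z}B^{1-n}\,y^p(1+y)^q(1-y)\,y'\\
&=2^{1-n}e^{-(m+n+3+2p+q)z}\,\frac{(\cosh z)^p(\cosh2z)^q(1-\sinh^22z)}{(\sinh z)^{2n-2s}}.
\end{align*}
For $m=-2p-q-n-3$, this function is even and has a pole of order exactly $2n-2s$ at $0$. Its principal part is therefore $\sum_{i=1}^{n-s}d_iz^{-2i}$ with $d_{n-s}\ne0$. For every $j$, we have
$$
\sum_{i=1}^{n-s}d_i\,[z^{2i-1}]f_j=[z^{-1}]\,\rho f_j=[z^{-1}]\;y^{n-j+p}(1+y)^q(1-y)\,y'=0,
$$
because a polynomial in $y$ multiplied by $y'$ is the derivative of a Laurent series in $z$. So $(d_1,\dots,d_{n-s},0,\dots,0)$ is in the left kernel of $M(m)$. Distinct triples with the same value of $2p+q$ have distinct $s$, and so their vectors are linearly independent. This proves (2).

\subsection{Rearranging the product}\label{rearrange}
Put $x=m-n$ and regard $x$ as a variable. The last two products in \eqref{linear} are
$$
U_n=\prod_{0\le2s\le n-1}(x+4s+2)_{n-2s},\qquad V_n=\prod_{0\le2s\le n-2}(x+3n+1-2s)_{n-1-2s},
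$$
and $U_0=V_0=1$. Compare factor $s$ of $U_n$ with factor $s$ of $U_{n-1}$, and factor $s+1$ of $V_n$ with factor $s$ of $V_{n-1}$. This gives
$$
\frac{U_n}{U_{n-1}}=\prod_{\substack{n<h\le2n\\ h-n\text{ odd}}}(x+h),\qquad
\frac{V_n}{V_{n-1}}=(x+3n+1)_{n-1}\prod_{\substack{2n<h\le3n-2\\ h-n\text{ even}}}\frac1{x+h}.
$$
Inserting the factors $x+h$ with $n<h\le2n$ and $h-n$ even into both numerator and denominator, we obtain
$$
\frac{U_nV_n}{U_{n-1}V_{n-1}}=\frac{(x+3n+1)_{n-1}(x+n+1)_n}{(x+n+2)(x+n+4)\cdots(x+3n-2)}
=\frac{(x+3n+1)_{n-1}(x+n+1)_n}{2^{n-1}\left(\frac{x+n+2}{2}\right)_{n-1}}.
$$
The product of these quotients telescopes. As $\binom{n+1}{2}-\binom n2=n$, formula \eqref{linear} becomes the formula in Theorem~\ref{one}.\qed

\section{Proof of Theorem~\ref{two}}\label{sec:two}

For $w=0$, the relations among the columns suffice. Here $B=1$, and
$$
F_{p,q}=e^{(m+2n-1-3p-2q)z}(2\cosh z)^p(1+2\cosh2z)^q
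$$
is even for $m=3p+2q-2n+1$. There are $\binom{n+1}{2}$ pairs with $p+q\le n-1$, and distinct pairs with the same value of $3p+2q$ have distinct $p$. Lemmas~\ref{factors} and~\ref{even} give
$$
Z_n(m;0)=\frac{3^{\binom{n+1}{2}}}{\prod_{i=1}^n(i)_i}\prod_{\substack{p,q\ge0\\ p+q\le n-1}}(m+2n-1-3p-2q).
$$
The factors with $p+q=i-1$ multiply to $(2n+m+2-3i)_i$.\qed

\section{Proof of Proposition~\ref{gf}}\label{sec:gf}

The two lemmas of this section are known, and together they give Proposition~\ref{gf}. For the first, we adapt the telescoping argument behind Fischer's operator formula \cite{operator,nASMDPP}. For the second, we use an induction as in \cite{Bressoud,bounded}, and we write the determinant as a sum over subsets in the manner of Macdonald \cite[Chapter~III, \S5, Example~5]{Macdonald}, see also \cite{FH}. The induction step then becomes a single application of the residue theorem.

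We treat $w$ as an indeterminate and set $S(x,y)=1+wx+y+xy$ and $T(x,y)=1+x+y+wxy$. For $k=(k_1,\dots,k_n)$, let
$$
R_k(X_1,\dots,X_n)=\sum_Y\kappa(Y)\prod_{i=1}^nY_i^{k_i},\qquad
\kappa(Y)=\prod_{i<j}\frac{S(Y_i,Y_j)}{Y_j-Y_i},
$$
where $Y$ runs over the permutations of $(X_1,\dots,X_n)$.

\subsection{A prescribed bottom row}

\begin{lemma}[\cite{nASMDPP}]
The sum of $\W(G)$ over all arrowed Gelfand-Tsetlin patterns with bottom row $k_1\le\dots\le k_n$ is $\prod_{i=1}^n(X_i^{-1}+1+w+X_i)\cdot R_k$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Let $(\alpha_i,\beta_i)\in\{0,1\}^2$ encode the decoration of $k_i$. By \eqref{rule}, an entry $l\in[k_i,k_{i+1}]$ of row $n-1$ is counted with the sign
$$
\epsilon(l)=1-\alpha_i[l=k_i]-\beta_{i+1}[l=k_{i+1}],
$$
where brackets denote truth values and $\epsilon(l)=0$ means that $l$ is forbidden. Note that $\sum_l\epsilon(l)t^l=(t^{k_i+\alpha_i}-t^{k_{i+1}+1-\beta_{i+1}})/(1-t)$. By the induction hypothesis, the generating function is $\prod_{i<n}(X_i^{-1}+1+w+X_i)$ times
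$$
\sum_Y\kappa(Y)\sum_{\alpha,\beta}\prod_{i=1}^nw^{\alpha_i\beta_i}X_n^{k_i+\alpha_i-\beta_i}
\prod_{i=1}^{n-1}\frac{(Y_i/X_n)^{k_i+\alpha_i}-(Y_i/X_n)^{k_{i+1}+1-\beta_{i+1}}}{1-Y_i/X_n},
$$
where $Y$ now runs over the permutations of $(X_1,\dots,X_{n-1})$.

Expand the last product, and say that the index $i$ \emph{goes left} or \emph{goes right} according to whether the first or the second term of its numerator is chosen. For $1\le i\le n$, put $\xi_i=Y_i$ if $i$ goes left and $\eta_i=Y_{i-1}$ if $i-1$ goes right. All remaining $\xi_i$ and $\eta_i$ are set to $X_n$. Since $\sum_{a,b\in\{0,1\}}w^{ab}\xi^a\eta^{1-b}=S(\xi,\eta)$, a fixed choice of directions contributes
$$
\sum_Y\kappa(Y)\prod_{i\text{ left}}\frac{X_n}{X_n-Y_i}\prod_{i\text{ right}}\frac{X_n}{Y_i-X_n}
\prod_{i=1}^n\left(\frac{\xi_i\eta_i}{X_n}\right)^{k_i}\frac{S(\xi_i,\eta_i)}{X_n}.
$$
Suppose that $i-1$ goes right and $i$ goes left. Then $\kappa(Y)S(Y_i,Y_{i-1})$ is antisymmetric in $Y_{i-1},Y_i$ and the rest of the summand is symmetric in them, so the contribution is $0$. In each of the remaining choices, there is an $h\in\{1,\dots,n\}$ such that the indices $i<h$ go left and the others go right. The summand is then $S(X_n,X_n)/X_n=X_n^{-1}+1+w+X_n$ times the term of $R_k$ that belongs to the permutation $(Y_1,\dots,Y_{h-1},X_n,Y_h,\dots,Y_{n-1})$. Every permutation arises exactly once.
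\end{proof}

\subsection{The sum over all bottom rows}

\begin{lemma}[\cite{bounded}]
For $n\ge0$ and $m\ge-1$, we have
$$
\sum_{0\le k_1<\dots<k_n\le m}R_k(X_1,\dots,X_n)=\frac{\det_{1\le i,j\le n}\left(P_j(X_i)-X_i^{\mu}P_j(X_i^{-1})\right)}{\delta(X_1,\dots,X_n)}.
$$
\end{lemma}

\begin{proof}
Denote the left-hand side by $L_m(X)$ and the right-hand side by $K_m(X)$. Both are $1$ for $n=0$. For $n\ge1$ and $m=-1$, both are $0$. Indeed, $P_j$ has degree at most $2n-2=\mu$, so the $n$ polynomials $P_j(t)-t^{2n-2}P_j(t^{-1})$ lie in the span of the $n-1$ polynomials $t^i-t^{2n-2-i}$ with $0\le i\le n-2$.

Let $n\ge1$ and $m\ge0$. Separating the terms with $k_1\ge1$ from those with $k_1=0$ shows that
\begin{equation}\label{rec}
L_m(X)-X_1\cdots X_n\,L_{m-1}(X)=\sum_{h=1}^nL_{m-1}(X_1,\dots,\widehat{X_h},\dots,X_n)\prod_{j\ne h}\frac{X_jS(X_h,X_j)}{X_j-X_h},
\end{equation}
where the hat marks an omitted variable. By induction on $m$, it suffices to show that $K_m$ also satisfies \eqref{rec}.

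We have $A(x)B(y)-A(y)B(x)=(x-y)T(x,y)$, so the Vandermonde determinant gives
$$
\Phi(x_1,\dots,x_n):=\frac{\det(P_j(x_i))}{\delta(x_1,\dots,x_n)}=\prod_{i=1}^n\frac1{1-x_i}\prod_{i<j}\frac{T(x_i,x_j)}{1-x_ix_j}.
$$
Inverting $X_i$ multiplies $\delta$ by $-X_i^{1-2n}$. By linearity in the rows, it follows that
$$
K_m(X)=\sum_{I\subseteq\{1,\dots,n\}}\Phi(x_1,\dots,x_n)\prod_{i\in I}X_i^m,\qquad
\text{where } x_i=\begin{cases}X_i^{-1},&i\in I,\\ X_i,&i\notin I.\end{cases}
$$
Insert this into \eqref{rec} and compare the terms that belong to a fixed set $I$. On the right-hand side, $h$ then runs over the complement $J$ of $I$. For $j\in I$ and $h\in J$, we have $S(X_h,X_j)/(X_j-X_h)=T(x_j,x_h)/(1-x_jx_h)$, which is the corresponding factor of $\Phi$. After division by $\Phi(x_1,\dots,x_n)\prod_{i\in I}X_i^m$, we are left to prove
\begin{equation}\label{residue}
1-\prod_{j\in J}x_j=\sum_{h\in J}(1-x_h)\prod_{j\in J\setminus\{h\}}\frac{x_jS(x_h,x_j)(1-x_jx_h)}{(x_j-x_h)T(x_j,x_h)}.
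\end{equation}

For $j\in J$, set
$$
g_j(t)=\frac{A(x_j)-x_j^2(w+x_j)\,t}{A(x_j)-B(x_j)\,t},\qquad t_j=\frac{A(x_j)}{B(x_j)}.
$$
Then $g_j(0)=1$ and $g_j(-1)=x_j$. Multiplying out shows that
$$
A(x_j)B(x_h)-x_j^2(w+x_j)A(x_h)=x_jS(x_h,x_j)(1-x_jx_h).
$$
For $j\ne h$, this identifies $g_j(t_h)$ with the $j$-th factor of the product on the right of \eqref{residue}. For $j=h$, together with $S(x,x)=A(x)+B(x)$, it shows that $g_h(t)/(t(1+t))$ has the residue $-x_h(1-x_h^2)/A(x_h)=-(1-x_h)$ at $t_h$. The rational function
$$
\frac1{t(1+t)}\prod_{j\in J}g_j(t)
$$
is $O(t^{-2})$ at infinity, so its residues at $0$, at $-1$ and at the points $t_h$ add up to zero. This is \eqref{residue}.
\end{proof}

\end{document}
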